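\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\def\Q{\mathbf Q}
\def\Z{\mathbf Z}
\def\F{\mathbf F}
\def\Qbar{\overline{\Q}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\Gal{\mathrm{Gal}}
\def\Hom{\mathrm{Hom}}
\def\Sel{\mathrm{Sel}}
\def\Mod{\mathrm{Mod}}
\def\Pic{\mathrm{Pic}}
\def\diag{\mathrm{diag}}
\def\Sha{\mathrm{III}}
\def\G{\mathcal G}
\def\I{\mathcal I}
\def\X{\mathcal X}
\def\Of{\mathcal O}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title{On the Modularity of Shafarevich--Tate Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix an elliptic curve $E$ over $\Q$ of conductor $N$, and a class
$c\in H^1(\Q,E)$. If $E$ is an abelian subvariety of $C$, one says that $c$
is \emph{visible} in $C$ if its image in $H^1(\Q,C)$ vanishes. This means that
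the curve of genus one representing $c$ is a translate of $E$ inside $C$.
Cremona and Mazur \cite{CM} found that elements of the Shafarevich--Tate group
$\Sha(E)$ are often, but not always, visible in $J_0(N)$. Do they all become
visible at higher level? Call an abelian variety over $\Q$ \emph{modular} if it
is a quotient of some $J_0(L)$, and call a class \emph{modular} if it is visible
in a modular abelian variety. Jetchev and Stein (\cite{JS}, Conj.~7.1.1)
conjectured that every element of $\Sha(E)$ is modular, and that the same holds
for any modular abelian variety in place of $E$.

We prove this conjecture for elliptic curves without complex multiplication
whose analytic rank is at most one. This is the range of analytic ranks in which
$\Sha(E)$ is known to be finite. At the prime $2$ we need no hypothesis on the
rank.

\begin{theorem}\label{thm:two}
If $E$ does not have complex multiplication, then every element of
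$\Sha(E)[2^\infty]$ is modular.
\end{theorem}

At odd primes the rank does enter, but neither the reduction type of $E$ nor
the Galois module $E[p]$ is restricted.

\begin{theorem}\label{thm:odd}
Suppose that $E$ does not have complex multiplication and has analytic rank at
most one. Then every element of $\Sha(E)[p^\infty]$ is modular, for every odd
prime $p$.
\end{theorem}

The conjecture was first known for classes of order at most three
\cite{JS,Mazur}. The closest earlier work is that of Tamiozzo \cite{Tam}, who
treats classes of prime order $p$. A representative case of his theorem is the
following: the elements of $\Sha(E)[p]$ are modular if $N$ is squarefree, $p>3$
is a prime of good ordinary reduction, and the representation on $E[p]$ is
surjective and ramified at each $q\mid N$ with $q\equiv\pm1 \bmod p$. He shows
that certain Bertolini--Darmon classes form a basis of the mod $p$ Selmer group,
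using multiplicity one, Ihara's lemma and the Iwasawa main conjecture. His
result allows any rank, and so is not contained in ours. It does not reach
classes of order $p^2$, nor the primes at which $E[p]$ is reducible or $E$ has
additive reduction. Our two theorems together account for the whole group.

\begin{theorem}\label{thm:main}
Suppose that $E$ does not have complex multiplication and has analytic rank at
most one. Then every element of $\Sha(E)$ is modular.
\end{theorem}

We do not treat CM curves, the odd part of $\Sha(E)$ in analytic rank at least
two, or the general conjecture in higher dimension.

The proofs use Heegner points on Shimura curves whose Jacobians are congruent to
$E$ modulo $p^n$. These points give modular classes that are ramified at
auxiliary primes. For a general prime $p$ we can control such classes only up to
a power of $p$ that is independent of $n$, and an error of this size could
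destroy all of $\Sha(E)[p^\infty]$. We therefore first divide $c$ by a large
power of $p$ in $H^1(\Q,E)$, and approximate the quotient. The error disappears
on multiplying back. What remains is to understand when this division is
possible.

To make this precise, and for the rest of the paper, assume that $E$ has no
complex multiplication, and fix a prime $p$. Put
$$G=\Gal(\Qbar/\Q),\qquad T=T_pE,\qquad V=T\otimes\Q_p,\qquad W=V/T=E[p^\infty].$$
Let $\rho:G\to\GL(T)$ be the Galois representation and $\G$ its image. By
Serre's theorem $\G$ is open in $\GL_2(\Z_p)$.

Let $F$ be a compositum of quadratic fields (possibly $F=\Q$), and let $U$ be a
lattice with an action of $\Gal(F/\Q)$. Write $A=E\otimes U$ for the abelian
variety over $\Q$ with $A(\Qbar)=E(\Qbar)\otimes U$. Its dual is
$A^\vee=E\otimes U^*$. It is isogenous to a product of the quadratic twists
$E^\eta$, for the characters $\eta$ occurring in $U\otimes\Q$, and so it is
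modular. Define the \emph{obstruction group}
$$\Omega(A)=\{s\in\Sel_{p^\infty}(A^\vee)\mid s \text{ restricts to zero on
every procyclic subgroup of } G_F\}.$$
Here $\Sel_{p^\infty}(A^\vee)\subset H^1(\Q,A^\vee[p^\infty])$ is the usual
Selmer group, which is paired with $\Sha(A)$ by the Cassels--Tate pairing.

\begin{theorem}\label{thm:div}
Suppose that $E^\eta$ has analytic rank at most one for every $\eta$ occurring
in $U\otimes\Q$. If $c\in\Sha(A)[p^\infty]$ is orthogonal to $\Omega(A)$, then
$c=pc_1$ for some modular class $c_1\in H^1(\Q,A)$. In particular $c$ is modular.
\end{theorem}

For $p\ge5$ the group $\Omega(E)$ vanishes. At $2$ and $3$, Creutz \cite{Creutz}
has shown that elements of the Shafarevich--Tate group of an elliptic curve over
$\Q$ need not be divisible in $H^1(\Q,E)$, so further arguments are required.
For $p=3$ we show that $\Omega(E)$ is killed by $3$, and handle the remaining
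$3$-torsion geometrically. For $p=2$ we move the class to a suitable
$E\otimes U$, where the obstruction vanishes.

Section~\ref{sec:calc} contains four preliminary lemmas. We construct the
ramified modular classes in Section~\ref{sec:construct}, and prove
Theorem~\ref{thm:div} in Section~\ref{sec:div}. Theorems~\ref{thm:two}
and~\ref{thm:odd} are deduced in Sections~\ref{sec:two} and~\ref{sec:odd}
respectively.

We end with a word on sources. The geometric construction in
Section~\ref{sec:construct} is that of Bertolini and Darmon \cite{BD05}, and its
relevance to visibility was shown in \cite{Tam}. Versions of it that tolerate
bounded errors appear in the work of Nekov\'a\v r \cite{Nek} and Sweeting
\cite{Sweeting}. The idea of obtaining elements of $\Sha$ from ramified classes
is due to \c Ciperiani and Wiles \cite{CW}. We use no multiplicity one theorem
and no main conjecture. Theorem~\ref{thm:two}, and hence the $2$-part of
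Theorem~\ref{thm:main}, uses Goldfeld's density conjecture, whose proof is
contained in the recent preprints \cite{Smith,OpenAI}. Theorems~\ref{thm:odd}
and~\ref{thm:div} do not depend on those preprints. Neither does
Theorem~\ref{thm:main} when the $2$-adic representation of $E$ is surjective
(Section~\ref{sec:examples}).

\section{Some cohomological calculations}\label{sec:calc}

An abelian variety is modular exactly when it is isogenous to a product of the
varieties $A_f$ attached to weight two newforms $f$ with trivial character. This
is because the multiplicity of $A_f$ in $J_0(L)$ can be made as large as we
please. Thus modularity passes to products, subvarieties and quotients. For a
modular abelian variety $A$, let $\Mod(A)\subset H^1(\Q,A)$ be the set of
modular classes. We write $\delta$ for Kummer maps.

\begin{lemma}\label{lem:formal}
Let $A$, $A'$ and $J$ be modular abelian varieties.
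\begin{itemize}
\item[(i)] $\Mod(A)$ is a subgroup of $H^1(\Q,A)$, and any homomorphism
$f:A\to A'$ carries it into $\Mod(A')$.
\item[(ii)] If $f$ is a closed immersion and $f_*c\in\Mod(A')$, then
$c\in\Mod(A)$.
\item[(iii)] If $P\in J(\Q)$ and $\alpha:J[m]\to A[m]$ is $G$-equivariant, then
the image of $\alpha(\delta P)$ in $H^1(\Q,A)$ lies in $\Mod(A)$.
\end{itemize}
\end{lemma}

\begin{proof}
If the embedding $i:A\to C$ kills $c$, then $A'$ embeds in
$(C\times A')/(i,-f)(A)$, and this embedding kills $f_*c$. Applying this to the
difference map $A\times A\to A$ shows that $\Mod(A)$ is a group. Part (ii) is
immediate. For (iii), let $C$ be the quotient of $A\times J$ by the graph of
$-\alpha$. Then $A$ embeds in $C$, and $\alpha(\delta P)$ and $\delta P$ have the
same image in $H^1(\Q,C)$. But $\delta P$ already vanishes in $H^1(\Q,J)$.
\end{proof}

Let $t$ and $\chi$ be the trace and the determinant of $\rho$. The next lemma is
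a form of the theorem of Boston, Lenstra and Ribet \cite{BLR} that makes no
assumption on $E[p]$.

\begin{lemma}\label{lem:CH}
There is an integer $e_1$, depending only on $E$ and $p$, with the following
property. Let $M$ be a finite $(\Z/p^n)[G]$-module on which
$g+\chi(g)g^{-1}=t(g)$ for all $g\in G$. If $v\in M$ has order $p^a$, then there
is a $G$-homomorphism $\alpha:M\to E[p^n]$ such that $\alpha(v)$ has order at
least $p^{a-e_1}$.
\end{lemma}

\begin{proof}
Let $R$ be the quotient of $\Z_p[G]$ by the relations $g+\chi(g)g^{-1}=t(g)$.
The rule $g^*=\chi(g)g^{-1}$ defines an anti-involution of $R$, and
$x+x^*=t(x)$ for all $x\in R$. The image $\Lambda$ of $\rho:R\to M_2(\Z_p)$ has
finite index.

Let $x\in\ker\rho$. For any $y\in R$ we have $t(x)=t(xy)=0$, so that $x^*=-x$
and $xy=-(xy)^*=y^*x$. Hence
$$xyz=(yz)^*x=z^*y^*x=z^*xy=xzy$$
for all $y,z\in R$. Fix $y$ and $z$ such that $w=yz-zy$ has $d:=t(w^2)\neq0$.
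Since $t(w)=0$ we have $w^*=-w$, and so $2w^2=d$ in $R$. As $xw=0$, it follows
that $dx=0$. Thus $dM$ is a $\Lambda$-module.

Choose $\mu:dM\to\Z/p^n$ such that $\mu(dv)$ has the same order as $dv$. Then
$m\mapsto(x\mapsto\mu(x\,dm))$ is a $G$-homomorphism from $M$ to
$\Lambda^*/p^n$, where $\Lambda^*=\Hom(\Lambda,\Z_p)$. The image of $v$ has
order at least that of $dv$. Now $\Lambda^*$ is a lattice in $V\oplus V$. Fix a
$G$-embedding $\Lambda^*\to T\oplus T$, with cokernel killed by $p^b$ say. The
kernel of $\Lambda^*/p^n\to E[p^n]\oplus E[p^n]$ is then killed by $p^b$. One of
the two projections gives the required map, with $e_1=v_p(d)+b$.
\end{proof}

We also need to know that a congruence almost preserves the Kummer condition at
$p$, whatever the reduction type.

\begin{lemma}\label{lem:atp}
Fix a multiple $N'$ of $N$. There is an integer $e_2$, depending only on $E$, $p$
and $N'$, with the following property. Let $J$ be an isogeny factor of
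$J_0(N'L)$ with $p\nmid L$, let $P\in J(\Q)$, and let $\alpha:J[p^n]\to E[p^n]$
be $G$-equivariant. Then the image of $\alpha(\delta P)$ in $H^1(\Q_p,E)$ is
killed by $p^{e_2}$.
\end{lemma}

\begin{proof}
Only finitely many inertial classes of irreducible representations of
$\GL_2(\Q_p)$ have a non-zero vector fixed by a given compact open subgroup. By
local-global compatibility and Grothendieck's criterion, there is therefore one
finite extension $k/\Q_p$ over which $E$ and all the varieties $J$ in question
have semistable reduction.

Let $\mathcal S$ be the class of finitely generated $\Z_p$-modules $M$ with
continuous $G_{\Q_p}$-action such that each $M/p^a$ is, as a $G_k$-module, a
quotient of a lattice in a semistable representation with Hodge--Tate weights in
$\{0,1\}$. This class is closed under sums, submodules and quotients. Liu's
theorem \cite{Liu} says that if $M\in\mathcal S$ is free over $\Z_p$, then
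$M\otimes\Q_p$ is semistable over $k$.

For $M\in\mathcal S$, call $\xi\in H^1(\Q_p,M)$ \emph{semistable} if the
corresponding extension of $\Z_p$ by $M$ lies in $\mathcal S$. The semistable
classes form a subgroup, since a Baer sum is a subquotient of a direct sum. If
$f:M\to M'$ is a map in $\mathcal S$ and $\xi$ is semistable, then so is
$f_*\xi$; the converse holds when $f$ is injective. Kummer classes of points of
$J$ and of $E$ are semistable, since they lie in $H^1_f$ (\cite{BK},
Example~3.11). Hence $\alpha(\delta P)$ is semistable.

Let $\Sigma\subset H^1(\Q_p,W)$ be the union of the images of the semistable
classes in the groups $H^1(\Q_p,E[p^a])$. It is a subgroup containing
$E(\Q_p)\otimes\Q_p/\Z_p$, which has corank one, while $H^1(\Q_p,W)$ has corank
two. Suppose that $\Sigma$ has corank two. Then it contains the image of
$H^1(\Q_p,V)$. For each $\xi\in H^1(\Q_p,T)$, every reduction $\xi\bmod p^a$ is
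then semistable, and hence so is $\xi$. Liu's theorem now gives
$H^1(\Q_p,V)=H^1_g(\Q_p,V)$. This is false, because
$H^1_g(\Q_p,V)=E(\Q_p)\widehat\otimes\Q_p$ has dimension one (\cite{BK},
\emph{loc.\ cit.}). So $\Sigma$ has corank one, and its image in $H^1(\Q_p,E)$
is finite.
\end{proof}

We say that a class in $H^1(\Q,A)$ is \emph{supported on} a set of places if it
vanishes in $H^1(\Q_v,A)$ for every other place $v$.

\begin{lemma}\label{lem:divide}
Let $A$ be an abelian variety over $\Q$, let $m\geq1$, and let $Q$ be a finite
set of primes. Suppose that $c\in\Sha(A)$ is orthogonal to every
$s\in\Sel_m(A^\vee)$ that vanishes in $H^1(\Q_q,A^\vee[m])$ for all $q\in Q$.
Then $c=mz$ for some $z\in H^1(\Q,A)$ supported on $Q$.
\end{lemma}

\begin{proof}
In particular $c$ is orthogonal to the everywhere locally trivial classes in
$H^1(\Q,A^\vee[m])$. So $c=mz_0$ for some $z_0\in H^1(\Q,A)$ (\cite{Milne},
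Lemma~I.6.17). The local components $z_{0,v}$ are killed by $m$. For
$s\in\Sel_m(A^\vee)$, with local components $s_v\in A^\vee(\Q_v)/m$, the
Cassels--Tate pairing of $c$ and $s$ is, up to sign,
$\sum_v\langle z_{0,v},s_v\rangle$. By hypothesis this sum depends only on the
$s_q$ with $q\in Q$. By local duality it therefore equals
$\sum_{q\in Q}\langle w_q,s_q\rangle$ for suitable $w_q\in H^1(\Q_q,A)[m]$. Put
$w_v=0$ for $v\notin Q$. The family $(z_{0,v}-w_v)_v$ is orthogonal to
$\Sel_m(A^\vee)$, so by Poitou--Tate duality it is the localisation of a class
$z_1\in H^1(\Q,A)[m]$ (\cite{Milne}, Lemma~I.6.15). Take $z=z_0-z_1$.
\end{proof}

\section{Constructing modular classes}\label{sec:construct}

In this section $E$ has analytic rank at most one. By the non-vanishing theorems
for quadratic twists (\cite{FH}, Thm.~B), there is an imaginary quadratic field
$K$ such that $L(E/K,s)$ has a simple zero at $s=1$, and in which any prescribed
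finite set of primes containing those dividing $N$ splits. Fix such a field in
which all primes dividing $6pN$ split. Since $K$ is ramified at a prime not
dividing $pN$, it is linearly disjoint from $\Q(W)$.

Put $N'=36N$, and let $\pi:X_0(N')\to X_0(N)\to E$ be a modular parametrisation
with $\pi(\infty)=0$. Let $D_0$ be the sum of the $\Pic(\Of_K)$-orbit of a
Heegner point of conductor one on $X_0(N')$, and let $y=\pi(D_0)\in E(K)$. By
the theorems of Gross--Zagier \cite{GZ} and Kolyvagin \cite{Kol}, the point $y$
has infinite order, $E(K)$ has rank one, and $\Sha(E/K)$ is finite.

Call $\sigma\in G$ \emph{good} if the eigenvalues of $\rho(\sigma)$ are $1$ and
$u$, with $u\neq\pm1$.

\begin{prop}\label{prop:construct}
Let $\sigma_1,\ldots,\sigma_r\in G$ be good elements that are non-trivial on $K$.
There is an integer $e$ with the following property. Let $n\geq1$, and let
$q_1,\ldots,q_r$ be distinct primes, not dividing $6pN$ and unramified in $K$,
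such that $\sigma_i$ is a Frobenius element at $q_i$ in $\Gal(K(E[p^n])/\Q)$. If
$z\in H^1(\Q,E)[p^n]$ is supported on $\{q_1,\ldots,q_r\}$, then
$p^ez\in\Mod(E)$.
\end{prop}

The proof occupies the rest of the section. The word \emph{bounded} will mean
bounded in terms of $E$, $p$, $K$ and the $\sigma_i$, independently of $n$ and of
the primes $q_i$. We may assume that $n$ is large, since the statement is trivial
when $n\leq e$. We begin by choosing a prime that detects $y$.

\begin{lemma}\label{lem:ell}
There is a non-zero $b\in\Z_p$ with the following property. For every $n$ there
are infinitely many primes $\ell$, inert in $K$, admitting a surjection
$\psi:E(K_\ell)/p^n\to\Z/p^n$ that has kernel of bounded order and satisfies
$\psi(y)=b$.
\end{lemma}

\begin{proof}
Complex conjugation sends $y$ to $\epsilon y$ modulo torsion, with
$\epsilon=\pm1$. Let $\kappa:G_K\to T$ be a Kummer cocycle for $y$. Since
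$\rho(G_K)=\G$ contains a scalar other than $1$, we have $H^1(\G,V)=0$. So the
restriction of $\kappa$ to $G_{K(W)}$ is a non-zero homomorphism, and its image
spans the irreducible representation $V$. For $h\in G_{K(W)}$ and
$\sigma\notin G_K$ we have $\kappa(\sigma h\sigma^{-1})=\epsilon\sigma\kappa(h)$.

As $\G$ is open and contains an element with eigenvalues $1$ and $-1$, we may
choose $\sigma\notin G_K$ with eigenvalues $\epsilon$ and $u\ne\pm1$. Let
$\lambda:T\to\Z_p$ be a surjection with $\lambda\sigma=\epsilon\lambda$. Then
$$\lambda\kappa((h\sigma)^2)=2\lambda\kappa(h)+\lambda\kappa(\sigma^2).$$
After replacing $\sigma$ by some $h\sigma$, we may thus assume that
$b=\lambda\kappa(\sigma^2)$ is non-zero.

Let $\ell\nmid pN$ have Frobenius element $\sigma$ in the Galois closure of
$K(E[p^n],p^{-n}y)$. Evaluation of Kummer cocycles at Frobenius identifies
$E(K_\ell)/p^n$ with $T/(p^n,\sigma^2-1)T$, and $y$ with $\kappa(\sigma^2)$. Let
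$\psi$ be induced by $\lambda$. Since $\sigma^2-1$ acts on $\ker\lambda$ as
$u^2-1$, the kernel of $\psi$ is a quotient of $\Z_p/(u^2-1)$.
\end{proof}

Fix such a prime $\ell$, distinct from the $q_i$. Let $q$ be one of the $q_i$,
and let $1$ and $u$ be the eigenvalues of $\sigma_i$. Then $q$ is inert in $K$,
and
\begin{equation}\label{eq:congruence}
q\equiv u,\qquad a_q\equiv q+1 \pmod{p^n},
\end{equation}
where $a_m$ denotes the $m$th coefficient of $L(E,s)$. Let $X$ be the Shimura
curve over $\Q$ of discriminant $\ell q$ and Eichler level $N'$, and let $J$ be
its Jacobian. It is isogenous, compatibly with the Hecke operators, to the
$\ell q$-new part of $J_0(N'\ell q)$. Let $\Phi$ be the component group of $J$
over $K_q$. Finally fix, independently of $n$, a prime $m_0\nmid pN'$ that splits
in $K$. Then $b'=(a_{m_0}-m_0-1)b$ is non-zero, by Hasse's bound.

\begin{lemma}\label{lem:component}
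There are a point $P\in J(K)$ and a homomorphism $\theta:\Phi\to\Z/p^n$ such that
$\theta(P)=b'$, and $\theta\circ T_m=a_m\theta$ for all primes $m\nmid N'\ell q$.
\end{lemma}

\begin{proof}
Let $\X$ be the set of supersingular points of $X_0(N')$ in characteristic
$\ell$. These are rational over $\F_{\ell^2}$, so we may define
$$\phi:\Z[\X]\to\Z/p^n,\qquad \phi(x)=\psi(\pi(x)).$$
Since $T_m\infty=(m+1)\infty$ and $\pi(\infty)=0$, we have
$\phi\circ T_m=a_m\phi$ for primes $m\nmid N'\ell$. The divisor $D_0$ reduces to
an element $\overline D_0\in\Z[\X]$, and $\phi(\overline D_0)=\psi(y)=b$.

We now recall three standard geometric facts, none of which involves $p$. See
\cite{BC}, \cite{BD98}, \S\S4--5, and \cite{BD05}, \S\S5, 8, 9.
\begin{enumerate}
\item The set $\X$ is, Hecke-equivariantly, the class set
$B^\times\backslash\widehat B^\times/\widehat R^\times$ of an Eichler order $R$
of level $N'$ in the definite quaternion algebra $B$ of discriminant $\ell$.
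There are an embedding $K\subset B$ and an element $g\in\widehat B^\times$, with
$K\cap g\widehat Rg^{-1}=\Of_K$, such that
$\overline D_0=\sum_{a\in\Pic(\Of_K)}[ag]$.
\item By the \v Cerednik--Drinfeld uniformisation, $X$ is a Mumford curve over
$K_q$. The dual graph of its reduction has vertex set $\X\times\Z/2$, and the
neighbours of $(x,i)$ are the $(x',i+1)$ with $x'$ in $T_qx$, counted with
multiplicity. For $m\nmid N'\ell q$, the operator $T_m$ acts on the vertices
through its action on $\X$.
\item As $q$ is inert in $K$, the group $K^\times\subset B^\times$ has a fixed
point in the $q$-adic upper half plane. This point and the elements $ag$
determine a $\Pic(\Of_K)$-orbit of Heegner points on $X$. They are rational over
$K_q$, and their sum $D$ is a divisor defined over $K$. The components to which
they reduce have first coordinates $[ag]$.
\end{enumerate}
An Eichler order of level divisible by $36$ maps onto both $\Z/4$ and $\Z/9$, so
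it contains no root of unity of order $3$ or $4$. The uniformising group in (2)
therefore acts freely on the tree, and the semistable model is regular. By
Raynaud's description, $\Phi$ is the group of degree zero elements of
$\Z[\X\times\Z/2]$ modulo the relations $(q+1)(x,i)-(T_qx,i+1)$. By
(\ref{eq:congruence}), the function $(x,i)\mapsto\phi(x)$ kills these relations,
and so defines $\theta$. Let $P$ be the class of the degree zero divisor
$(T_{m_0}-m_0-1)D$. Then $\theta(P)=(a_{m_0}-m_0-1)\phi(\overline D_0)=b'$.
\end{proof}

\begin{lemma}\label{lem:ramified}
There is a $G$-homomorphism $\alpha:J[p^n]\to E[p^n]$ such that the class
$$\xi=\alpha(\delta(\mathrm{Tr}_{K/\Q}P))\in H^1(\Q,E[p^n])$$
restricts on the inertia group $I_q$ to a homomorphism of order at least
$p^{n-e_3}$, with $e_3$ bounded.
\end{lemma}

\begin{proof}
Let $M=T_pJ$, and let $\overline M=M/\mathfrak aM$, where $\mathfrak a$ is the
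ideal generated by $p^n$ and the $T_m-a_m$ for primes $m\nmid pN'\ell q$. By the
Eichler--Shimura relation and the \v Cebotarev density theorem, $\overline M$
satisfies the hypothesis of Lemma~\ref{lem:CH}.

Over $K_q$, the variety $J$ is the quotient of a split torus $S$ by a lattice,
and the Hecke operators lift to $S$. Put $M^t=T_pS\subset M$. The group $G_{K_q}$
acts by $\chi$ on $M^t$, and trivially on $M/M^t$. Fix $\tau\in I_q$ mapping to a
generator of the tame quotient $\Z_p(1)$. This choice identifies $M^t$ with the
cocharacter group of $S$ tensored with $\Z_p$, and so gives a Hecke-equivariant
surjection $M^t\to\Phi\otimes\Z_p$. We may thus regard $\theta$ as a map
$M^t/\mathfrak aM^t\to\Z/p^n$. Lift $P$ to $S(K_q)$. The Kummer cocycle of the
lift takes values in $M^t$, and its value $v$ at $\tau$ is the valuation of the
lift. Hence $\theta(v)=\theta(P)=b'$.

Let $\varphi\in G_{\Q_q}$ lift Frobenius. The operator $\varphi^2-1$ maps $M$
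into $M^t$, commutes with the Hecke operators, and acts on $M^t$ as $q^2-1$. So
$\theta\circ(\varphi^2-1)$ is a homomorphism $\overline M\to\Z/p^n$ sending $v$
to $(u^2-1)b'$. This is a fixed non-zero $p$-adic integer. The order of $v$ in
$\overline M$ is therefore $p^n$ up to a bounded factor. By Lemma~\ref{lem:CH}
there is a map $\alpha$ for which the same is true of $w=\alpha(v)$.

The class $\xi$ is the corestriction of $\alpha(\delta P)\in H^1(K,E[p^n])$, and
the latter takes the value $w$ at $\tau$. Put $f=q^{-1}\varphi$, acting on the
unramified module $E[p^n]$. Then $\xi(\tau)=(1+f)w$. Moreover $f^2w=w$, because
$\varphi^2$ lies in $G_K$. By (\ref{eq:congruence}) we have
$qf^2-(q+1)f+1=0$, so $(q+1)(1-f)w=0$. Hence
$$(u+1)\,\xi(\tau)=2(u+1)\,w,$$
and the lemma follows since $u\neq-1$.
\end{proof}

\noindent\emph{Conclusion of proof of Proposition~\ref{prop:construct}.}
Apply Lemma~\ref{lem:ramified} with $q=q_i$, and let $z_i\in H^1(\Q,E)[p^n]$ be
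the image of $\xi$. It is modular, by Lemma~\ref{lem:formal}(iii). At primes not
dividing $pN'\ell q_i$ the class $\xi$ is unramified, so $z_i$ is locally
trivial. At the places $v\neq p$ dividing $N'\infty$, the group
$H^1(\Q_v,E)[p^\infty]$ is finite. At $p$ we have Lemma~\ref{lem:atp}. After
multiplying $z_i$ by a bounded power of $p$, we may therefore assume that it is
supported on $\{\ell,q_i\}$.

The group $H^1(\Q_{q_i},E)[p^n]$ is the quotient of $H^1(\Q_{q_i},E[p^n])$ by its
unramified subgroup. It is dual to $E(\Q_{q_i})/p^n\cong T/(p^n,\sigma_i-1)T$,
whose order is $p^n$ up to a bounded factor. By Lemma~\ref{lem:ramified}, the
component of $z_i$ at $q_i$ generates a subgroup of bounded index. So there are a
bounded integer $a$, and integers $b_i$, such that
$$z'=p^az-\sum_i b_iz_i$$
is supported on $\{\ell\}$.

Now restrict $z'$ to $K$. By global reciprocity, its component in
$H^1(K_\ell,E)[p^n]$ is orthogonal to $y$. By Lemma~\ref{lem:ell}, $y$ generates
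a subgroup of bounded index in the dual group $E(K_\ell)/p^n$. A bounded multiple
of the restriction of $z'$ therefore lies in the finite group $\Sha(E/K)$. The
kernel of restriction is killed by $2$. So $z'$ is killed by a bounded power of
$p$, and thus $p^ez$ is a linear combination of the $z_i$ for some bounded $e$.
\hfill$\square$

\section{Proving that divisible classes are modular}\label{sec:div}

We now prove Theorem~\ref{thm:div}. Keep the notation $F$, $U$ and
$A=E\otimes U$ of the introduction, and put $W'=A^\vee[p^\infty]=W\otimes U^*$. A
class $s\in H^1(\Q,W')$ vanishes on the closed subgroup generated by $g$ exactly
when $s(g)\in(g-1)W'$.

\begin{lemma}\label{lem:good}
If $s(\sigma)\in(\sigma-1)W'$ for every good $\sigma\in G_F$, then
$s(g)\in(g-1)W'$ for every $g\in G_F$.
\end{lemma}

\begin{proof}
A surjection $\lambda:T\to\Z_p$ induces a map $W'\to U^*\otimes\Q_p/\Z_p$. For
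$g\in G_F$, the divisible group $(g-1)W'$ is the intersection of the kernels of
these maps, over those $\lambda$ with $\lambda g=\lambda$. Fix such a $\lambda$.
The matrices fixing $\lambda$ have eigenvalue $1$, and those of determinant other
than $\pm1$ are dense among them. The map $\rho:G_F\to\GL(T)$ is open. So every
neighbourhood of $g$ in $G_F$ contains a good $\sigma$ that fixes $\lambda$.
Since a cocycle representing $s$ is locally constant, we may choose $\sigma$ with
$s(g)=s(\sigma)$. Then $\lambda s(g)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:div}]
The group $\Sel_{p^\infty}(A^\vee)$ is Artinian. By Lemma~\ref{lem:good} there
are thus finitely many good elements $\sigma_1,\ldots,\sigma_r\in G_F$ such that
\begin{equation}\label{eq:cutout}
\Omega(A)=\{s\in\Sel_{p^\infty}(A^\vee)\mid s(\sigma_i)\in(\sigma_i-1)W'
\text{ for all } i\}.
\end{equation}
Let $\Sigma$ be the set of primes that divide $6pN$ or ramify in $F$, and let
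$\Q_\Sigma$ be the maximal extension of $\Q$ unramified outside $\Sigma$ and
$\infty$. Selmer classes are inflated from $\Gal(\Q_\Sigma/\Q)$.

For each character $\eta$ occurring in $U\otimes\Q$ in turn, choose a field
$K_\eta$ for the curve $E^\eta$ as in Section~\ref{sec:construct}. We require
that the primes in $\Sigma$, and the primes ramified in the fields already
chosen, split in $K_\eta$. The fields $K_\eta$ and $\Q_\Sigma$ are then linearly
disjoint. So without changing the $\sigma_i$ on $\Q_\Sigma$, we may arrange that
they are non-trivial on every $K_\eta$. As they lie in $G_F$, they are good for
each $E^\eta$. Let $e$ be an integer for which Proposition~\ref{prop:construct}
holds for all these curves.

There are an integer $d\geq1$ and homomorphisms $\pi_j:A\to E^{\eta_j}$ and
$i_j:E^{\eta_j}\to A$ with $\sum_j i_j\pi_j=d$. Put $m=e+v_p(d)+1$, and choose
$n\geq m$ such that $p^{n-m}c=0$. Take a finite Galois extension of $\Q$ that
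contains $F$, $\Q(E[p^n])$ and the $K_\eta$, and from whose Galois group the
finite group $\Sel_{p^m}(A^\vee)$ is inflated. Choose distinct primes
$q_i\notin\Sigma$, unramified in this extension, with Frobenius elements
$\sigma_i$.

If $s\in\Sel_{p^m}(A^\vee)$ is locally trivial at every $q_i$, then its image in
$\Sel_{p^\infty}(A^\vee)$ lies in $\Omega(A)$, by (\ref{eq:cutout}). So $s$ is
orthogonal to $c$. Lemma~\ref{lem:divide} now gives $c=p^mz$, with $z$ supported
on $\{q_1,\ldots,q_r\}$, and $p^nz=0$. By Proposition~\ref{prop:construct}, each
$p^e\pi_j(z)$ is modular. By Lemma~\ref{lem:formal}(i), so is $p^edz$. Since $z$
has $p$-power order, $c_1=p^{m-1}z$ is a multiple of $p^edz$. Thus $c_1$ is
modular, and $c=pc_1$.
\end{proof}

An element of $\Omega(A)$ restricts on $G_{F(W)}$ to a homomorphism that is
trivial on every procyclic subgroup. It is therefore inflated from
$\Gal(F(W)/\Q)$. We shall combine this with the standard fact that if a central
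element of a group acts on a module by the scalar $u$, then $u-1$ kills the
cohomology of that module.

\section{The obstruction group: $p=2$}\label{sec:two}

In this section $p=2$, and the rank of $E$ is arbitrary. We use Goldfeld's
density conjecture in the following form: \emph{for any elliptic curve over
$\Q$, the squarefree integers $d$ for which the twist by $d$ has analytic rank
at least two have density zero.} Smith (\cite{Smith}, Thm.~1.1) proved the
corresponding statement for $2^\infty$-Selmer coranks, and \cite{OpenAI} supplies
the $2$-converse theorem that turns it into this one.

\begin{lemma}\label{lem:twists}
For every $k$ there is a compositum $F$ of quadratic fields, of degree $2^k$ and
linearly disjoint from $\Q(W)$, such that $E^\eta$ has analytic rank at most one
for every non-trivial character $\eta$ of $\Gal(F/\Q)$.
\end{lemma}

\begin{proof}
Choose squarefree integers $d_1,\ldots,d_k$ in turn. We require that $d_j$ have a
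prime factor not dividing $2Nd_1\cdots d_{j-1}$. We also require that the twist
of $E$ by $dd_j$ have analytic rank at most one, for each product $d$ of a subset
of $d_1,\ldots,d_{j-1}$. These are finitely many conditions of density one. Take
$F=\Q(\sqrt{d_1},\ldots,\sqrt{d_k})$. Each of its quadratic subfields is ramified
at a prime not dividing $2N$, so $F\cap\Q(W)=\Q$.
\end{proof}

Let $c\in\Sha(E)[2^m]$, and choose $a\geq1$ such that $\G$ contains the scalar
$1+2^a$. Take a field $F$ as in the lemma of degree $2^{m+3+a}$, and write
$F=F_1F_2$ with $[F_1:\Q]=2^{m+3}$ and $[F_2:\Q]=2^a$. Put $H_i=\Gal(F_i/\Q)$,
and let $I\subset\Z[H_1]$ be the augmentation ideal. Define
$$C=E\otimes\Z[H_1],\qquad B=E\otimes I,\qquad A=B\otimes\Z[H_2].$$
Thus $C$ is the restriction of scalars of $E$ from $F_1$, and $B$ is the kernel
of the trace map $C\to E$. The norm elements give closed immersions $E\to C$ and
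$i:B\to A$. The trace restricts to multiplication by $2^{m+3}$ on $E$, so
$E[2^m]\subset B$. The trivial character does not occur in $I\otimes\Z[H_2]$, and
hence Theorem~\ref{thm:div} applies to $A$.

Lift $c$ to $x\in\Sel_{2^m}(E)$, and let $c'$ be the image of $x$ in $H^1(\Q,B)$.

\begin{lemma}\label{lem:local}
The class $c'$ lies in $\Sha(B)$.
\end{lemma}

\begin{proof}
At a place $v$, the class $x$ is represented by $g\mapsto gQ-Q$, where
$P=2^mQ$ lies in $E(\Q_v)$. The local degrees of $F_1$ divide $8$. So $8P$ is the
trace of a point $R\in C(\Q_v)=\prod_{w\mid v}E(F_{1,w})$. The trace of $Q$ is
also $8P$. Hence $Q-R$ is a point of $B$, and our cocycle is its coboundary.
\end{proof}

\begin{lemma}\label{lem:cores}
The dual map $i^\vee:A^\vee\to B^\vee$ kills $\Omega(A)$.
\end{lemma}

\begin{proof}
Put $\Gamma=\G\times H_1$ and $M=B^\vee[2^\infty]$. Every element of $\Omega(A)$
is inflated from $\Gal(F(W)/\Q)=\Gamma\times H_2$. By Shapiro's lemma,
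$$H^1(\Gamma\times H_2,M\otimes\Z[H_2])=H^1(\Gamma,M),$$
and $i^\vee$ induces the corestriction $H^1(\Gamma,M)\to H^1(\Gamma\times H_2,M)$.
Each class on $\Gamma$ is the restriction of its inflation to $\Gamma\times H_2$.
The corestriction is therefore $2^a$ times the inflation. But $2^a$ kills
$H^1(\Gamma,M)$, because a central element of $\Gamma$ acts on $M$ as $1+2^a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
By the two lemmas and the functoriality of the Cassels--Tate pairing,
$i_*c'\in\Sha(A)$ is orthogonal to $\Omega(A)$. It is modular by
Theorem~\ref{thm:div}. By Lemma~\ref{lem:formal}, $c'$ is modular, and so is its
image in $H^1(\Q,C)$. This is also the image of $c$, since both are images of
$x$. Lemma~\ref{lem:formal}(ii) shows that $c$ is modular.
\end{proof}

\section{The obstruction group: $p$ odd}\label{sec:odd}

In this section $E$ has analytic rank at most one, and we apply
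Theorem~\ref{thm:div} with $F=\Q$ and $A=E$. We may regard $\Omega(E)$ as a
subgroup of $H^1(\G,W)$. Each of its elements $s$ satisfies
\begin{equation}\label{eq:cyclic}
s(g)\in(g-1)W\qquad\text{for all } g\in\G.
\end{equation}

\subsection{$p=3$}

\begin{prop}\label{prop:three}
The group $\Omega(E)$ is killed by $3$. It vanishes unless $E$ has a rational
$3$-isogeny.
\end{prop}

\begin{proof}
If $-1\in\G$ then $H^1(\G,W)=0$, so assume that $-1\notin\G$. Then $-1$ is not in
the image of $\G$ modulo $3$ either, since $g^{3^k}\to-1$ whenever
$g\equiv-1\bmod3$. The only involution in $\SL_2(\F_3)$ is $-1$. Hence
$$\Gamma=\{g\in\G\mid\det g\equiv1\bmod3\}$$
is a pro-$3$ group, and $\G=\Gamma\rtimes\langle\iota\rangle$, where $\iota$ is
complex conjugation. Choose a basis $e_1,e_2$ of $T$ consisting of eigenvectors
of $\iota$. As $\iota$ normalises $\Gamma$, we may order this basis so that
$\Gamma$ lies in the group $\I$ of matrices that are upper triangular and
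unipotent modulo $3$. In particular $E$ has a rational $3$-isogeny.

For such a curve, Rouse, Sutherland and Zureick-Brown (\cite{RSZB}, Cor.~1.3.1)
prove that $\pm\G$ has index at most $36$ in $\GL_2(\Z_3)$. Since $\I$ has index
$16$, it follows that $[\I:\Gamma]=3^j$ with $j\leq2$.

Let $D$, $U^+$ and $U^-$ be the subgroups of diagonal, upper unipotent and lower
unipotent matrices in $\Gamma$. Let $D_\I$ and $U^\pm_\I$ be the corresponding
subgroups of $\I$, and write $[D_\I:D]=3^m$. For $g\in\Gamma$, let $x$ be the
unique square root of $(\iota g\iota)^{-1}g$ in $\Gamma$. Then
$\iota x\iota=x^{-1}$, and $gx^{-1}$ commutes with $\iota$ and so lies in $D$.
The element $x$ has determinant one, and it is unipotent if $g$ is triangular.
Thus $\det D=\det\Gamma=1+3\Z_3$, and the groups of upper and lower triangular
matrices in $\Gamma$ are $DU^\pm$. Consequently
\begin{equation}\label{eq:index}
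[U^\pm_\I:U^\pm]\leq3^{j-m}.
\end{equation}

If $m=2$, then $\Gamma$ contains both groups $U^\pm_\I$. These generate
$\I\cap\SL_2(\Z_3)$, so $\Gamma=\I$, which is absurd. If $D$ contains the scalar
$4$, then $3$ kills $H^1(\G,W)$ and we are done. This covers the case $m=0$. We
may therefore assume that $m=1$ and $4\notin D$. The subgroups of index three in
$D_\I=\{\diag(\alpha,\beta)\mid\alpha,\beta\in1+3\Z_3\}$ are defined by the four
congruences
$$\alpha\equiv1,\qquad\beta\equiv1,\qquad\alpha\equiv\beta,\qquad
\alpha\beta\equiv1\pmod 9.$$
We have excluded the last two. Hence $D=D_1D_2$, where $D_1$ consists of matrices
$\diag(\alpha,1)$ and $D_2$ of matrices $\diag(1,\beta)$.

Let $s\in\Omega(E)$. The group $P_1=D_1U^-$ fixes $e_2$. We claim that
$s|_{P_1}$ is the coboundary of an element $w_1e_1$, with $w_1\in\Q_3/\Z_3$.
Choose topological generators
$$g_1=\begin{pmatrix}\alpha&0\\0&1\end{pmatrix}\in D_1,\qquad
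g_2=\begin{pmatrix}1&0\\ \gamma&1\end{pmatrix}\in U^-.$$
For $g\in P_1$, condition (\ref{eq:cyclic}) says that $s(g)=w(ge_1-e_1)$ for some
$w\in\Q_3/\Z_3$ depending on $g$. In particular $s(g_1)$ is a multiple of $e_1$
and $s(g_2)$ is a multiple of $e_2$. Suppose first that $\alpha-1$ divides
$\gamma$. After subtracting the coboundary of a multiple of $e_1$, we may assume
that $s(g_1)=0$. Then
$$s(g_2)=s(g_2g_1)=w\big((\alpha-1)e_1+\alpha\gamma e_2\big)$$
for some $w$. Comparing coefficients of $e_1$ gives $w(\alpha-1)=0$. So
$w\gamma=0$, and $s(g_2)=0$. If instead $\gamma$ divides $\alpha-1$, we may
assume that $s(g_2)=0$. Then
$$s(g_1)=s(g_1g_2)=w\big((\alpha-1)e_1+\gamma e_2\big).$$
Now $w\gamma=0$, and so $s(g_1)=0$. This proves the claim.

By symmetry, the restriction of $s$ to the group $P_2=D_2U^+$, which fixes $e_1$,
is the coboundary of some $w_2e_2$. So $s$ agrees with the coboundary of
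$w_1e_1+w_2e_2$ on both $P_1$ and $P_2$, and hence on the closed subgroup
$\Gamma_0$ that they generate. This subgroup contains $U^-DU^+$. By
(\ref{eq:index}) and the Iwahori decomposition of $\I$, its index in $\I$ is at
most $3^{1+2(j-1)}$. Thus $[\Gamma:\Gamma_0]\leq3^{j-1}\leq3$. So $s$ vanishes on
a subgroup of $\G$ of index dividing $6$, and $3s=0$.
\end{proof}

It remains to deal with classes of order three, which need not lie in $\Sha(E)$.
The first paragraph of the next proof is Mazur's argument from \cite{Mazur}.

\begin{lemma}\label{lem:hesse}
If $E$ has a rational $3$-isogeny, then every element of $H^1(\Q,E)[3]$ is
modular.
\end{lemma}

\begin{proof}
The Weil pairing gives a symmetric cup product on $H^1(\Q,E[3])$ with values in
$\mathrm{Br}(\Q)[3]$. Suppose first that $x\in H^1(\Q,E[3])$ satisfies
$x\cup x=0$. The period-index obstruction is a quadratic map whose associated
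bilinear form is the cup product \cite{ONeil}, so it vanishes on $x$. The
$3$-covering attached to $x$ is therefore a plane cubic, and its flexes form the
$E[3]$-torsor $x$. Every smooth member of the pencil spanned by this cubic and
its Hessian has the same flexes, and $E[3]$ acts on it by translations. Choose a
smooth member that passes through a rational point of the plane, and let $E'$ be
its Jacobian. We obtain an isomorphism $E'[3]\cong E[3]$ under which $x$ comes
from $E'(\Q)$. Since $E'$ is modular, Lemma~\ref{lem:formal}(iii) shows that the
image of $x$ in $H^1(\Q,E)$ is modular.

It now suffices to write an arbitrary $x$ as a sum of two classes of square zero.
Let $Z\subset E[3]$ be a stable line, and let $x'$ be the image of $x$ in
$H^1(\Q,E[3]/Z)$. Classes coming from $H^1(\Q,Z)$ have square zero. Let $k$ be
the field, of degree dividing $4$, over which $Z$ and $E[3]/Z$ become constant.
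It contains $\mu_3$. Over $k$ the class $x'$ is a character, and $x\cup x$ is
split by the cyclic extension that this character cuts out. By the theory of
cyclic algebras, $x\cup x=x'\cup y_k$ over $k$ for some $y_k\in H^1(k,Z)$. Taking
corestrictions, we find $y\in H^1(\Q,Z)$ with $x\cup x=2\,x\cup y$. Then $y$ and
$x-y$ both have square zero.
\end{proof}

We can now prove Theorem~\ref{thm:odd} for $p=3$. If $E$ has no rational
$3$-isogeny, then $\Omega(E)=0$ and Theorem~\ref{thm:div} applies directly.
Otherwise let $c\in\Sha(E)[3^\infty]$. By Proposition~\ref{prop:three}, the class
$3c$ is orthogonal to $\Omega(E)$. Theorem~\ref{thm:div} gives $3c=3c_1$ with
$c_1$ modular. The difference $c-c_1$ is modular by Lemma~\ref{lem:hesse}, and
hence so is $c$.

\subsection{$p\geq5$}

Here we use the theorem of Paladino, Ranieri and Viada \cite{PRV}, of which
Lawson and Wuthrich \cite{LW} gave a second proof. It states that for $p\geq5$
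and any $k$, a class in $H^1(\Gal(\Q(E[p^k])/\Q),E[p^k])$ that vanishes on every
cyclic subgroup is zero.

\begin{lemma}
If $p\geq5$, then $\Omega(E)=0$.
\end{lemma}

\begin{proof}
Let $s$ be a cocycle on $\G$ satisfying (\ref{eq:cyclic}). If $s(g)=(g-1)w$, then
the same equation holds, with the same $w$, for all elements of $\G$ near $g$. By
compactness, finitely many elements $w$ serve for the whole group. Choose $k$
such that they all lie in $E[p^k]$. Then $s$ takes values in $E[p^k]$ and
vanishes on the kernel of $\G\to\GL(E[p^k])$. The resulting class on
$\Gal(\Q(E[p^k])/\Q)$ is trivial on every cyclic subgroup, so $s$ is a
coboundary.
\end{proof}

By Theorem~\ref{thm:div}, this completes the proof of Theorem~\ref{thm:odd}.
Since $\Mod(E)$ is a group, Theorem~\ref{thm:main} follows from
Theorems~\ref{thm:two} and~\ref{thm:odd}.

\section{Examples}\label{sec:examples}

Suppose that $p=2$ and $\G=\GL_2(\Z_2)$, and let $s\in\Omega(E)$. In the
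calculation made in the proof of Proposition~\ref{prop:three} we may take
$\gamma=1$. Once $s(g_2)=0$, that calculation gives $s(\diag(\alpha,1))=0$ for
every $\alpha\in\Z_2^\times$. So $s$ is the coboundary of a multiple of $e_1$ on
the stabiliser of $e_2$, and symmetrically on the stabiliser of $e_1$. These two
stabilisers generate $\G$, so $\Omega(E)=0$. For such a curve of analytic rank at
most one, Theorem~\ref{thm:main} follows from Theorems~\ref{thm:odd}
and~\ref{thm:div} alone, with no use of quadratic twists. Almost all elliptic
curves, ordered by height, have surjective $2$-adic representation, and at least
$66\%$ have analytic rank at most one \cite{BSZ}. The conjecture of Jetchev and
Stein therefore holds in full for at least $66\%$ of all elliptic curves over
$\Q$.

At the other extreme, let $E$ be any curve without complex multiplication,
however small its Galois images and however large its rank. By the density
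theorem quoted in Section~\ref{sec:two}, Theorem~\ref{thm:main} applies to almost
all of its quadratic twists. For instance, every twist of $X_0(11)$ has a
rational $5$-isogeny, and the twists by multiples of $5$ have additive reduction
at $5$. For almost all of these curves, every curve of genus one with that
Jacobian and with points everywhere locally lies on a quotient of some $J_0(L)$.

\end{document}
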